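\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\textit{Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\err}{\mathrm{err}}

\title{\large\textbf{THE SHANNON-McMILLAN-BREIMAN THEOREM\\ FOR LATTICES IN SIMPLE LIE GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove equipartition of information along balls for measure preserving actions of lattices in non-compact simple Lie groups of any rank. The balls may be Riemannian, or given by an arbitrary matrix norm in an irreducible representation. The normalized information converges in $L^1$ for every ergodic action, and almost surely if the action has a spectral gap. In particular, the Shannon-McMillan-Breiman theorem holds along norm balls for every ergodic action of $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$. For Riemannian balls we identify the limit as a conditional entropy given a horoball.
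\end{abstract}

\section{Introduction}

\noindent\textbf{Background.} Suppose that a countable group $\Gamma$ acts on a standard probability space $(X,\mu)$, preserving $\mu$. A measurable partition $\alpha$ of $X$ indexed by a finite set $E$ gives a stationary process $\alpha_\gamma:=\gamma\alpha$, $\gamma\in\Gamma$. For $F\subseteq\Gamma$ put $\alpha_F:=\bigvee_{\gamma\in F}\alpha_\gamma$. If $F$ is finite and $\alpha_F(x)$ is the atom containing $x$, the \textit{information} and the \textit{entropy} of the process on $F$ are
\[I(\alpha_F)(x):=-\log\mu(\alpha_F(x)),\qquad H(\alpha_F):=\int I(\alpha_F)\,d\mu.\]
The equipartition problem asks whether $I(\alpha_F)/|F|$ tends to a constant as $F$ runs through a natural family of sets. For ergodic actions of $\mathbb Z$ and intervals this is the theorem of Shannon, McMillan and Breiman \cite{Sha48,McM53,Bre57}. Kieffer \cite{Kie75}, Ornstein and Weiss \cite{OW83} and Lindenstrauss \cite{Lin01} extended it to suitable F\o lner sequences in amenable groups.

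In a non-amenable group the natural candidates are balls. On regular trees, Ye and Berger \cite{YB96} obtained convergence in probability for processes which are invariant and ergodic under the parity preserving automorphisms. Nevo and Pogorzelski \cite{NP21,NP23} proved almost sure theorems for many non-amenable groups. Their sets, such as pieces of horospheres or of geodesics, depend on an auxiliary random point. The starting point of the present paper is the work of Pogorzelski and Zimmermann \cite{PZ25}, who reached deterministic metric spheres in regular trees. They cut a sphere into horospherical pieces, and they assume exponential $\psi$-mixing at a high rate in order to put the pieces together again.

For lattices in simple Lie groups, Gorodnik and Nevo \cite{GN10} proved the mean and pointwise ergodic theorems along balls. We prove the corresponding theorem for information, with no mixing assumption. We are not aware of an earlier result giving even the existence of the entropy per site along balls for general actions of a higher rank lattice.

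\bigskip
\noindent\textbf{Main results.} Let $G$ be a connected non-compact simple Lie group with finite center, and let $\Gamma<G$ be a lattice, uniform or not. Let $K$ be a maximal compact subgroup, $d$ a $G$-invariant Riemannian distance on $G/K$, and $o$ the coset $K$. We consider gauges $\ell\colon G\to\mathbb R$ of two kinds.
\begin{enumerate}
\item[(R)] $\ell(g)=d(o,go)$.
\item[(N)] $\ell(g)=\log\|\tau(g)\|_*$, where $\tau\colon G\to\mathrm{GL}(V)$ is a non-trivial irreducible finite-dimensional real representation and $\|\cdot\|_*$ is any norm on $\mathrm{End}(V)$.
\end{enumerate}
Put $B_t:=\{g\in G:\ell(g)\le t\}$ and $\Gamma_t:=\Gamma\cap B_t$. An action has a \textit{spectral gap} if the space of $L^2$-functions of mean zero has no almost invariant vectors.

\begin{theorem}\label{main}
For every ergodic probability preserving action of $\Gamma$ and every finite partition $\alpha$ there is a constant $h=h(\alpha,\ell)$ such that
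\[\lim_{t\to\infty}\frac{I(\alpha_{\Gamma_t})}{|\Gamma_t|}=h\]
in $L^1$. If the action has a spectral gap, the convergence also holds almost surely.
\end{theorem}

If $G$ has Kazhdan's property (T), then every ergodic action of $\Gamma$ has a spectral gap. So in higher rank ergodicity is the only hypothesis, as it is for $\mathbb Z$.

\begin{corollary}
If $G$ has real rank at least two, the limit in Theorem~\ref{main} holds almost surely for every ergodic action. This applies in particular to $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$, along the sets $\{\gamma:\|\gamma\|_*\le T\}$, for every norm on the $n\times n$ matrices.
\end{corollary}

Our second result extends the formula for the entropy rate as the entropy of the present given the past. Let $\nu$ be the $K$-invariant probability measure on the $K$-orbit of the boundary point of $G/K$ in the direction of the half sum of the positive roots. In rank one this orbit is the whole boundary. For a boundary point $\xi$ let $\Gamma(\xi)$ be the set of $\gamma\in\Gamma$ such that $\gamma o$ lies in the open horoball at $\xi$ whose boundary contains $o$. Let $\Lambda$ be the finite group $\Gamma\cap K$.

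\begin{theorem}\label{formula}
In case (R) the constant in Theorem~\ref{main} is
\[h=\frac1{|\Lambda|}\int H\big(\alpha_\Lambda\mid\alpha_{\Gamma(\xi)}\big)\,d\nu(\xi).\]
\end{theorem}

For a free ergodic action with a finite generating partition, the infimum of $h(\alpha,\ell)$ over all such partitions is the Rokhlin entropy, whatever the gauge. As in \cite{NP21}, this follows from $h\le H(\alpha)$, Seward's inequality \cite[Theorem 1.5]{Sew16} and his generator theorem \cite{Sew19}.

\bigskip
\noindent\textbf{Method of proof.} Following Breiman, we order the sites and write the information as a sum of conditional informations given the past. As in the sandwich argument of Algoet and Cover \cite{AC88}, forgetting the distant past gives an upper bound, which the ergodic theorem evaluates. The difficulty is the lower bound: one must show that distant parts of the ball do not help to predict a site.

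We order the sites by an operator norm, perturbed by independent random labels in the spirit of \cite{Kie75}. The past of $\gamma$ is then described by the matrix $\tau(\gamma)/\|\tau(\gamma)\|$, and it depends monotonically on this matrix. Monotonicity makes the mean prediction loss continuous on a compact set of diagonal matrices. Dini's theorem then shows that the distant past is negligible in the mean, uniformly over the Weyl chamber.

This argument gives no rate, so almost sure convergence needs more. We move the center of the ball towards the site, one step at a time, and randomize it slightly after each step. The mean loss in a step is an increment of one bounded monotone function on the Weyl chamber. The loss in step $j$ is averaged over exponentially many centers, so the spectral gap damps its fluctuation by a factor $e^{-cj}$. The probability of a deviation at radius $t$ is thus bounded by a weighted sum of increments, and these bounds telescope when summed over $t$. Finally, a tiling argument allows us to change the order of the sites and to reach arbitrary norms.

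\bigskip
\noindent\textbf{Organization of the paper.} Section~2 fixes notation and collects standard facts. Section~3 describes the shape of large balls and proves the ergodic estimates we need. The central estimate, Proposition~\ref{key}, is proved in Section~4. Section~5 deduces the two theorems.

\section{Preliminaries}

We fix an ergodic action and a partition $\alpha$. The letters $C,c$ denote positive constants which may change from line to line and may depend on $G,\Gamma,\ell,E$ and the action.

\medskip
\noindent\textbf{Cartan decomposition.} See \cite{Hel84} for background. Fix an Iwasawa decomposition $G=ANK$. Let $\fa$ be the Lie algebra of $A$, with norm $|a|=d(o,\exp(a)o)$ and closed positive chamber $\fa^+$. We use the values $a_i$ of the simple roots as coordinates, so that $\fa^+$ is the positive orthant. Every $g$ has the form $k\exp(a)k'$ with $k,k'\in K$ and a unique $a=\kappa(g)\in\fa^+$, and
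\[|\kappa(ugu')-\kappa(g)|\le|\kappa(u)|+|\kappa(u')|.\]
Let $m$ be the Haar measure for which $\Gamma$ has covolume one. It is a constant multiple of
\[e^{2\rho(a)}\prod_{\beta>0}\big(1-e^{-2\beta(a)}\big)\,dk\,da\,dk',\]
where the positive roots $\beta$ are counted with multiplicity and $2\rho$ is their sum.

The sets $W_r:=\{g:|\kappa(g)|\le r\}$ are symmetric and bi-$K$-invariant, and $m(W_r)\ge cr^q$ with $q:=\dim G/K$. We write $\Av_r$ for the Haar average over a variable $u\in W_r$. A symmetric open identity neighbourhood $O\subseteq W_1$ is called \textit{small} if $O^2\cap\Gamma=\{1\}$. The sets $\gamma O$ are then disjoint. Hence, uniformly in $a\in\fa^+$ and $z\in G$,
\begin{equation}\label{count}
m\{g:|\kappa(g)-a|\le3\}\le Ce^{2\rho(a)},\qquad
|\{\gamma\in\Gamma:|\kappa(z^{-1}\gamma)-a|\le2\}|\le Ce^{2\rho(a)}.
\end{equation}

\medskip
\noindent\textbf{Matrices.} In case (N) a representation $\tau$ is given. In case (R) we let $\tau$ be the $(\dim N)$-th exterior power of the adjoint representation. Choose an inner product and an orthonormal basis of $V$ for which $\tau(K)$ is orthogonal and $\tau(A)$ is diagonal, and let $\|\cdot\|$ be the operator norm. There is a weight $\lambda$ of $\fa$ such that $\chi\le\lambda$ on $\fa^+$ for all weights $\chi$, so $\|\tau(g)\|=e^{\lambda(\kappa(g))}$. As $G$ is simple, $\lambda(a)=\sum\lambda_ia_i$ with all $\lambda_i>0$. In case (R) we have $\lambda=2\rho$, and the orthogonal projection $\Pi$ to this weight space has rank one.

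Put $[g]:=\tau(g)/\|\tau(g)\|$. For $a\in\fa^+$ the matrix $D(a):=[\exp a]$ is diagonal with entries $e^{(\chi-\lambda)(a)}$. We write $M\le M'$ if $|My|\le|M'y|$ for all $y\in V$. This relation is preserved by right multiplication, and
\begin{equation}\label{order}
D(a+a')\le D(a)\quad(a,a'\in\fa^+),\qquad e^{-Cr}[g]\le[ug]\le e^{Cr}[g]\quad(u\in W_r).
\end{equation}
We also need a bi-$K$-invariant gauge $\ell^*\le\ell$. In case (R) take $\ell^*=\ell$. In case (N) take $\ell^*(g)=\log\|\tau(g)\|-C$, which is again of type (N). Its balls are denoted by $B_t^*\supseteq B_t$, and $\Gamma_t^*:=\Gamma\cap B^*_t$.

\medskip
\noindent\textbf{The induced action.} Let $Y$ be the quotient of $G\times X$ by the diagonal action of $\Gamma$, with the probability measure induced by $m\times\mu$. We identify functions on $Y$ with $\Gamma$-invariant functions on $G\times X$. If $O$ is small, then $O\times X$ embeds in $Y$. The group $G$ acts ergodically on $Y$ by right translation. For a compactly supported Borel function $w\colon G\to[0,1]$ put
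\[\pi(w)F(z,x):=\int w(g)F(zg,x)\,dm(g).\]
Let $F\in L^2(Y)$ have mean zero. By the Howe-Moore theorem \cite{HM79} its matrix coefficient vanishes at infinity. Expanding the square gives, for each $\eps>0$,
\begin{equation}\label{HM}
\|\pi(w)F\|_2^2\le\eps\|w\|_1^2+C_{\eps,F}\|w\|_1.
\end{equation}
If the $\Gamma$-action has a spectral gap, so does the $G$-action on $Y$. Indeed, $G/\Gamma$ has a spectral gap \cite{BC10}, and induction therefore preserves spectral gap by a result of Margulis, see \cite[Proposition 5]{BC10}. Nevo's spectral transfer theorem (\cite{Nev98}, \cite[Theorem 4.1]{GN15}) then gives $\theta_0\in(0,1)$ and $C$, independent of $w$ and $F$, with
\begin{equation}\label{gap}
\|\pi(w)F\|_2\le C\|w\|_1^{1-\theta_0}\|F\|_2.
\end{equation}
The cited statement concerns indicator functions. Integrating over the level sets of $w$ and using Jensen's inequality gives \eqref{gap}.

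\medskip
\noindent\textbf{Conditional information.} We also regard $\alpha_\gamma$ as an $E$-valued random variable. For finite $P\subseteq\Gamma$ let $p=p(\gamma|P)$ be its conditional law given $\alpha_P$. Put
\[I(\gamma|P):=-\log p(\alpha_\gamma),\qquad H(\gamma|P):=\int I(\gamma|P)\,d\mu.\]
Since $\mu(I(\gamma|P)>s)\le|E|e^{-s}$, the functions $I(\gamma|P)$ are uniformly bounded in $L^2$.

We shall use a bounded substitute for $I$. Fix $\eta\in(0,1/2)$. For a probability vector $p$ put $\tilde p(i):=(1-\eta)p(i)+\eta/|E|$, and define the \textit{loss}
\[L(\gamma|P):=-(1-\eta)\log\tilde p(\alpha_\gamma)-\frac{\eta}{|E|}\sum_{i\in E}\log\tilde p(i),\qquad p=p(\gamma|P).\]
It takes values in $[0,\log(|E|/\eta)]$ and is Lipschitz in $p$. Let $Q\subseteq P$ and $p'=p(\gamma|Q)$. The conditional expectation of $L(\gamma|Q)$ given $\alpha_P$ is $H(\tilde p)+\mathrm{KL}(\tilde p\,\|\,\tilde p')$, where $\mathrm{KL}\ge0$ is relative entropy. That of $I(\gamma|Q)$ is $H(p)+\mathrm{KL}(p\,\|\,p')$. Pinsker's inequality therefore gives
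\begin{equation}\label{pinsker}
\|L(\gamma|Q)-L(\gamma|P)\|_2^2\le C_\eta\int\big(L(\gamma|Q)-L(\gamma|P)\big)\,d\mu.
\end{equation}
The number $\omega(\eta):=\sup_p|H(\tilde p)-H(p)|$ tends to $0$ with $\eta$, and the mean of $L(\gamma|P)$ differs from $H(\gamma|P)$ by at most $\omega(\eta)$.

\begin{lemma}\label{mart}
Let $S$ be a subset of a finite linearly ordered set $F\subseteq\Gamma$. Let $P_\gamma$ be the set of predecessors of $\gamma$ in $F$, and let $Q_\gamma\subseteq P_\gamma$. The following inequalities hold up to additive errors of $L^2$-norm at most $C_\eta|S|^{1/2}$, all sums being over $\gamma\in S$:
\begin{enumerate}[(i)]
\item $\sum I(\gamma|P_\gamma)\le\sum I(\gamma|Q_\gamma)$,
\item $\sum L(\gamma|P_\gamma)\le\sum L(\gamma|Q_\gamma)$,
\item $\sum L(\gamma|P_\gamma)\le\sum\big(I(\gamma|Q_\gamma)+\omega(\eta)\big)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $Z_\gamma$ be the left term minus the right term, and let $Z'_\gamma$ be its conditional expectation given $\alpha_{P_\gamma}$. The formulas above give $Z'_\gamma\le0$. As $Z_\gamma$ is $\alpha_{P_\gamma\cup\{\gamma\}}$-measurable, the functions $Z_\gamma-Z'_\gamma$ are orthogonal. Their $L^2$-norms are bounded, so their sum serves as the error.
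\end{pf}

When we average these inequalities over parameters, we bound the averaged error by Minkowski's inequality.

\section{Large balls and ergodic averages}

Call $f\colon\fa^+\to\mathbb R$ \textit{decreasing} if $f(a+a')\le f(a)$ for all $a,a'\in\fa^+$. For the vector $v$ of the next lemma put
\[\Delta_f(a):=\int_{\{a'\in\fa^+:\,|a'-a|\le2\}}\big(f(a'-v)-f(a')\big)\,da'.\]
This is defined as soon as $a-nv\in\fa^+$ for a sufficiently large $n$. Volume asymptotics of the kind in (i) are known, see \cite{GW07,Mau07}. We include the computation because we need it for (iii).

\begin{lemma}\label{geo}
There are $\delta>0$, $b\ge0$ and a unit vector $v\in\fa^+$ such that the following holds with $N_t:=t^be^{\delta t}$.
\begin{enumerate}[(i)]
\item For finite $Q\subseteq\Gamma$ containing $1$, the ratio $m\{g:gQ\subseteq B_t\}/N_t$ converges. The limit is positive for $Q=\{1\}$. The same holds for $B_t^*$.
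\item For $\eps>0$ there are $C_1,t_0\ge1$ and finite sets $\cA_t\subseteq\fa^+$, $t\ge t_0$, with $|\cA_t|\le C_1t^b$, such that $\kappa(\gamma)$ is within distance $1$ of $\cA_t$ for all but $\eps N_t$ elements $\gamma\in\Gamma_t^*$. With $n_t:=\lfloor t/C_1\rfloor$, every $a\in\cA_t$ satisfies $e^{2\rho(a)}\le C_1e^{\delta t}$ and $a-2n_tv\in\fa^+$.
\item For these sets, every bounded decreasing $f$ and every $s_0>0$,
\[\sup_{j\ge0}\ \sum_{t\in s_0\mathbb N,\ t\ge t_0,\ n_t>j}t^{-b}\sum_{a\in\cA_t}\Delta_f(a-jv)<\infty.\]
\item In case (R) the directions of the points of $\cA_t$ tend uniformly to $v$. For $g$ uniform in $B_t$, the law of $[g]$ tends to that of $\tau(k)\Pi\tau(k')$ with $k,k'$ independent and uniform in $K$. For fixed $\sigma\in G$,
\begin{equation}\label{buse}
\ell(g\sigma)-\ell(g)=\delta^{-1}\log\|[g]\tau(\sigma)\|+o(1)
\end{equation}
as $\kappa(g)\to\infty$ with direction tending to $v$.
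\end{enumerate}
\end{lemma}

\begin{pf}
Write $g=k\exp(a)k'$. In each case we choose a set $\Theta$ of indices and rescaled coordinates for $a$.

In case (R) let $\Theta$ contain all indices, and define $v,\delta$ by $2\rho(a)=\delta\langle v,a\rangle$. Then $v$ is interior to $\fa^+$. Put $b=(\dim\fa-1)/2$ and write $a=(t+s)v+\sqrt t\,y$ with $y\perp v$. For any fixed $C$, on $B_{t+C}$ we have $s\le C'-|y|^2/2$. In these coordinates the density of $m/N_t$ is bounded by a multiple of $e^{\delta s}$ and converges to it, and $e^{\delta s}$ is integrable on this region. For fixed $s,y$ we have $|a|-t\to s+|y|^2/2$ and $D(a)\to\Pi$. Since $\kappa(g\sigma)-a$ is bounded,
\[|\kappa(g\sigma)|-|a|=\langle v,\kappa(g\sigma)-a\rangle+o(1)\]
whenever $a\to\infty$ with direction tending to $v$. This is \eqref{buse}.

In case (N) write $2\rho(a)=\sum\rho_ia_i$ and put $\delta=\max_i\rho_i/\lambda_i$. Let $\Theta$ be the set where the maximum is attained, let $b=|\Theta|-1$, and let $v$ be the unit vector proportional to the indicator of $\Theta$. Fix $i_0\in\Theta$ and use the coordinates
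\[s=\lambda(a)-t,\qquad y=(a_i)_{i\notin\Theta},\qquad y'=(a_i/t)_{i\in\Theta\setminus\{i_0\}}.\]
Then $2\rho(a)=\delta(t+s)-\sum_{i\notin\Theta}c_iy_i$ with all $c_i>0$. On $B^*_{t+C}$ the variable $s$ is bounded above and $y'$ is bounded, so the density of $m/N_t$ again has an integrable majorant. For fixed $s,y$ the range of $y'$ tends to the simplex $\{y'\ge0:\sum\lambda_iy'_i\le1\}$. For $y'$ in its interior, all $a_i$ with $i\in\Theta$ grow linearly in $t$. Hence the density converges to an almost everywhere positive limit, and $D(a)$ converges to a non-zero matrix depending only on $y$. Note that $e^{-t}\tau(g)=e^s\tau(k)D(a)\tau(k')$.

In both cases $\ell(g\sigma)-t$ converges to the sum of $s$ and a function of the other coordinates. This limit is almost everywhere non-zero. Dominated convergence gives (i) and the limit law in (iv).

Let $\Omega_t(C_0)$ be the set of $a\in\fa^+$ with $|s|,|y|\le C_0$ and $a_i\ge t/C_0$ for $i\in\Theta$. Fix a small $O$. For large $C_0$ and $t$, if $\gamma\in\Gamma_t^*$ and $\kappa(\gamma)\notin\Omega_t(2C_0)$, then
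\[\gamma O\subseteq B^*_{t+C}\setminus\kappa^{-1}\Omega_t(C_0).\]
By dominated convergence we can choose $C_0$ so that the right side has measure at most $\eps m(O)N_t$ for large $t$. Let $\cA_t$ be a maximal $1$-separated subset of $\Omega_t(2C_0)$. The unit neighbourhood of $\Omega_t(2C_0)$ has volume $O(t^b)$. This gives (ii) and the rest of (iv).

For (iii) fix $j$ and consider the terms with $T\le t<2T$, where $T$ is a power of $2$. Constants may now depend on $C_0,C_1,s_0$, but not on $j,T$. The domains of integration in these terms have bounded overlap, because the bound on $s$ determines $t$ up to $O(1)$ and $\cA_t$ is separated. On their union the coordinates in $\Theta$ lie in $[T/C,CT]$, since $j<n_t$. The component $a''$ formed by the other coordinates lies in a fixed bounded set (in case (R) it is $0$).

For fixed $a''$, the lines parallel to $v$ which meet the union have transversal measure $O(T^b)$. Indeed, the transversal has dimension $b$ and diameter $O(T)$ in case (N), and dimension $2b$ and diameter $O(\sqrt T)$ in case (R). On each line, the integral of the non-negative function $f(\cdot-v)-f$ over the segment with $\Theta$-coordinates in $[T/C,CT]$ telescopes. By monotonicity it is at most
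\[f(a''+2^{-l}Tv)-f(a''+2^lTv)\]
for a fixed integer $l$. The sum of these differences over all powers $T$ of $2$ is at most $4l\|f\|_\infty$. Integration over $a''$ proves (iii).
\end{pf}

From now on we fix $s_0>0$ and let $t\to\infty$ in $s_0\mathbb N$. For functions $f_t$ on $X$ and $\eps\ge0$ we write
\[f_t\preceq\eps\]
if $\limsup N_t^{-1}\int f_t^+\,d\mu\le\eps$ and, in case the action has a spectral gap, also $\limsup f_t/N_t\le\eps$ almost surely. Such relations can be added. If $\|f_t\|_2=O(N_t^{1-c})$, then $|f_t|\preceq0$ by the Borel-Cantelli lemma.

Call a family $w_t\colon G\to[0,1]$ \textit{regular} if $w_t$ vanishes outside $B_t^*$, and if on $B_t^*$ it is a fixed continuous function of $[g]$ and of finitely many indicators $1_{B_t}(g\sigma)$, $1_{B_t^*}(g\sigma)$ with $\sigma\in\Gamma$. The next lemma is a weighted form of the ergodic theorem of \cite{GN10}, and we use the method of that work.

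\begin{lemma}\label{erg}
If $(w_t)$ is regular and $f\in L^\infty(X)$, then
\[\Big|\sum_{\gamma\in\Gamma}w_t(\gamma)f(\gamma^{-1}x)-\int w_t\,dm\int f\,d\mu\Big|\preceq0.\]
\end{lemma}

\begin{pf}
We may assume $0\le f\le1$. For small $O$ let $\overline w_t(g)$ and $\underline w_t(g)$ be the supremum and infimum of $w_t$ on $OgO$. The functions $[g]$, $\ell(g\sigma)$ and $\ell^*(g\sigma)$ are uniformly continuous under translations on both sides. By Lemma~\ref{geo}(i), a shell $B_{t+r}\setminus B_{t-r}$ with $0<r\le1$ has measure at most $CrN_t$ for large $t$, and likewise for $B^*_t$. Given $\eps>0$ we can therefore choose $O$ with $\int(\overline w_t-\underline w_t)\,dm\le\eps N_t$ for large $t$.

The function $F(z,x):=m(O)^{-1}\sum_\gamma1_O(\gamma^{-1}z)f(\gamma^{-1}x)$ on $Y$ is bounded and has mean $\int f\,d\mu$. For $u\in O$ we have
\[\pi(\underline w_t)F(u,x)\le\sum_\gamma w_t(\gamma)f(\gamma^{-1}x)\le\pi(\overline w_t)F(u,x).\]
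Average over $u\in O$, and apply \eqref{HM} or \eqref{gap} to $F-\int f\,d\mu$. This proves the claim with $\eps$ in place of $0$, which suffices.
\end{pf}

Taking $f=1$ shows that $|\Gamma_t|/N_t$ and $|\Gamma_t^*|/N_t$ have positive limits, and that $\int w_t\,dm$ may be replaced by $\sum_\gamma w_t(\gamma)$ in the lemma.

The centers used in the next section will range over the sets $Z_j:=K\exp(jv)W_1$, $j\ge0$. By \eqref{count}, $m(W_1Z_j)\le Ce^{2\rho(jv)}$.

\begin{lemma}\label{dom}
There is $\theta\ge0$, positive if the action has a spectral gap, with the following property. If $F\colon Y\to[0,1]$ has mean $\bar F$, then
\[e^{-2\rho(jv)}\int_{Z_j}F(z,x)\,dm(z)\le C\bar F+\Xi(x),\qquad\text{where }\|\Xi\|_2^2\le Ce^{-\theta j}\bar F.\]
\end{lemma}

\begin{pf}
Fix a small $O$. For each $u\in O$ the integral is at most $\pi(1_{OZ_j})F(u,x)$. Average over $u$ and write $F=\bar F+(F-\bar F)$, noting that $\|F-\bar F\|_2^2\le\bar F$. Now use \eqref{gap} if there is a spectral gap, and $\|\pi(w)\|\le\|w\|_1$ otherwise.
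\end{pf}

Let $g=k\exp(a)k'$ with $a-2v\in\fa^+$. We define the \textit{shortening} of $g$ by $g^\flat:=\exp(a-v)k'$. The vectors $a$ and $a-v$ lie on the same walls and so have the same centralizer in $K$. Thus $Kg\mapsto Kg^\flat$ is a well defined continuous map.

\begin{lemma}\label{step}
There is $n_0$ such that $(ug)^\flat\in W_rg^\flat$ whenever $\kappa(g)-n_0v\in\fa^+$, $r\le1$ and $u\in W_r$.
\end{lemma}

\begin{pf}
We must show that shortening does not increase the distance between $Kg$ and $Kug$ in the symmetric space $K\backslash G$. For large $n_0$ the map is defined on the ball of radius $2$ around $Kg$. On the regular set, the metric in polar coordinates is
\[|da|^2+\sum_{\beta>0}\sinh^2(\beta(a))\,|dk'_\beta|^2,\]
where the $dk'_\beta$ are the root components of the angular variable. Replacing $a$ by $a-v$ does not increase any coefficient. The singular set is the zero set of an analytic function, so a geodesic segment with a regular endpoint meets it finitely often. The image of such a segment is therefore no longer than the segment. The general case follows by continuity.
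\end{pf}

\section{Prediction from the past}

In this section $\eta$ is fixed, and constants may depend on it. Let $(U_\gamma)_{\gamma\in\Gamma}$ be independent uniform labels in $[0,1]$, independent of $x$. The symbol $\EE$ denotes expectation over the labels only. For a non-zero $M\in\mathrm{End}(V)$ define the \textit{past}
\[P_\gamma(M):=\big\{\gamma\sigma:\ \sigma\in\Gamma\setminus\{1\},\ \log\|M\tau(\sigma)\|+\eta U_{\gamma\sigma}<\eta U_\gamma\big\}.\]
It does not change when $M$ is multiplied on the left by $\tau(K)$. For $z\in G$, the numbers $\log\|\tau(z^{-1}\gamma)\|+\eta U_\gamma$ almost surely define a linear order on $\Gamma$ with finite initial segments. We call it the \textit{order with center $z$}. The predecessors of $\gamma$ in this order form exactly the set $P_\gamma([z^{-1}\gamma])$.

For finite $R\subseteq\Gamma$ put
\[\varphi_R(\gamma,M):=\EE\,L(\gamma|P_\gamma(M)\cap\gamma R),\qquad\cE_R(M):=\int\varphi_R(1,M)\,d\mu.\]
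Note that $\varphi_R(\gamma,M)(x)=\varphi_R(1,M)(\gamma^{-1}x)$. By \eqref{pinsker}, $\cE_R(M)$ decreases to a limit $\cE(M)$ as $R\uparrow\Gamma$. If $M$ is invertible, $\varphi_R(\gamma,M)$ is independent of $R$ for large $R$, and we denote this function by $\varphi(\gamma,M)$. We record three properties.
\begin{enumerate}
\item[(P1)] If $M\le M'$, then $P_\gamma(M)\supseteq P_\gamma(M')$. So by \eqref{pinsker}, $\cE_R(M)\le\cE_R(M')$ and $\cE(M)\le\cE(M')$. For invertible $M$, \eqref{pinsker} also gives
\begin{align*}
\|\varphi(\gamma,M')-\varphi(\gamma,M)\|_2^2&\le C(\cE(M')-\cE(M)),\\
\|\varphi_R(\gamma,M)-\varphi(\gamma,M)\|_2^2&\le C(\cE_R(M)-\cE(M)).
\end{align*}
\item[(P2)] $|\varphi_R(\gamma,e^sM)-\varphi_R(\gamma,M)|\le C|s|$ pointwise, with $C$ independent of $R$. Indeed, scaling $M$ by $e^s$ amounts to shifting the single label $U_\gamma$ by $-s/\eta$, and $L$ is bounded.
\item[(P3)] The law of $P_1(M)\cap R$ is continuous in $M\ne0$, since ties have probability zero.
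\end{enumerate}
By \eqref{order} and (P1), the function
\[f(a):=\int_K\cE(D(a)\tau(k))\,dk\]
is bounded and decreasing on $\fa^+$. We write $\Delta:=\Delta_f$. The first lemma says that the distant past is negligible in the mean, uniformly in $a$.

\begin{lemma}\label{dini}
The number $\zeta_R:=\sup_{a\in\fa^+}\int_K(\cE_R-\cE)(D(a)\tau(k))\,dk$ tends to $0$ as $R\uparrow\Gamma$.
\end{lemma}

\begin{pf}
Consider the compact set of non-negative diagonal matrices $D$ of norm one. On it the functions $f_R(D):=\int\cE_R(D\tau(k))\,dk$ are continuous by (P3), and they decrease to $f_\infty(D):=\int\cE(D\tau(k))\,dk$. Let $D_n\to D$ and $s>0$. Since the matrices are diagonal, $e^{-s}D\le D_n$ for large $n$. By (P1) and (P2) this gives $f_\infty(D_n)\ge f_\infty(D)-Cs$. So $f_\infty$ is lower semicontinuous. As an infimum of continuous functions it is also upper semicontinuous. By Dini's theorem the convergence is uniform.
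\end{pf}

The second lemma compares pasts which vary from site to site with the true pasts of nearby random centers.

\begin{lemma}\label{center}
Let $S\subseteq\Gamma$ be finite, let $Z\subseteq G$ be compact, and let $0<r\le1$ and $r'\ge0$. Suppose that for each $\gamma\in S$ we are given $z_\gamma\in G$ with $z_\gamma W_r\subseteq Z$ and a matrix $M_\gamma\ge e^{-r'}[z_\gamma^{-1}\gamma]$. Then
\[\sum_{\gamma\in S}\Av_r\varphi(\gamma,[uz_\gamma^{-1}\gamma])\le\sum_{\gamma\in S}\varphi(\gamma,M_\gamma)+C(r+r')|S|+\err,\]
where $\|\err\|_2^2\le Cr^{-q}|S|\,m(Z)$.
\end{lemma}

\begin{pf}
For $z\in Z$ put $S_z:=\{\gamma\in S:z\in z_\gamma W_r\}$. By \eqref{order}, each $\gamma\in S_z$ satisfies $[z^{-1}\gamma]\le e^{Cr+r'}M_\gamma$. So $Q_\gamma:=P_\gamma(e^{Cr+r'}M_\gamma)$ consists of predecessors of $\gamma$ in the order with center $z$. Apply Lemma~\ref{mart}(ii) to an initial segment containing $S_z$, average over the labels, and use (P2). This gives
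\[\sum_{\gamma\in S_z}\varphi(\gamma,[z^{-1}\gamma])\le\sum_{\gamma\in S_z}\varphi(\gamma,M_\gamma)+C(r+r')|S_z|+\err_z\]
with $\|\err_z\|_2\le C|S_z|^{1/2}$. Now integrate over $z$ and divide by $m(W_r)$. Since $\int|S_z|\,dm(z)=|S|\,m(W_r)$, the Cauchy-Schwarz inequality bounds the norm of the resulting error by $C(|S|\,m(Z)/m(W_r))^{1/2}$.
\end{pf}

We can now compare the true loss with a local one.

\begin{proposition}\label{key}
For every $\eps>0$ there are $r\in(0,1]$, a finite $R\subseteq\Gamma$ and constants $n_1,C_\eps$ with the following properties. The functions
\[\psi(\gamma):=\Av_r\varphi_R(\gamma,[u\gamma])\]
satisfy $\int\psi(\gamma)\,d\mu\ge\cE_R([\gamma])-\eps$. Moreover, let $n\ge n_1$, $a-2nv\in\fa^+$ and $S\subseteq\{\gamma\in\Gamma:|\kappa(\gamma)-a|\le1\}$, and put
\[\cD:=e^{-2\rho(a)}\sum_{\gamma\in S}\big(\psi(\gamma)-\varphi(\gamma,[\gamma])\big).\]
Then $\int\cD^+d\mu\le\eps$. If the action has a spectral gap, then also
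\begin{equation}\label{dev}
\mu(\cD>\eps)\le C_\eps\Big(e^{-cn}+\sum_{j=0}^{n-1}e^{-cj}\Delta(a-jv)\Big).
\end{equation}
\end{proposition}

\begin{pf}
We fix $r\in(0,1]$ and prove the assertions with $Cr$ in place of $\eps$, where $C$ does not depend on $r,R,n,a,S$. By Lemma~\ref{dini} choose $R$ with $\zeta_R\le r^{2q+4}$. The bound on $\int\psi(\gamma)\,d\mu$ follows from \eqref{order}, (P1) and (P2). We take $n_1$ large in terms of $r$ and $R$, and so large that Lemma~\ref{step} applies to all shortenings below.

Put $r_j:=r/(j+1)^2$ and $\Delta_j:=\Delta(a-jv)$. Abbreviate $e^{-2\rho(a)}\sum_{\gamma\in S}$ by $\langle\,\cdot\,\rangle$, so that $\langle1\rangle\le C$ by \eqref{count}. For each $\gamma\in S$ fix a decomposition $\gamma=k\exp(\kappa(\gamma))k'$. For $0\le j\le n$ put
\[z_{\gamma,j}:=k\exp(jv),\qquad\gamma_j:=z_{\gamma,j}^{-1}\gamma=\exp(\kappa(\gamma)-jv)k'.\]
Then $\gamma_{j+1}=\gamma_j^\flat$ and $z_{\gamma,j}W_1\subseteq Z_j$. Let $T_0:=\langle\varphi(\gamma,[\gamma])\rangle$. For $0\le j<n$ and $0\le J\le n$ define
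\begin{align*}
\Phi_j&:=\langle\Av_{r_j}\varphi(\gamma,[u\gamma_j])\rangle,&
T_{j+1}&:=\langle\Av_{r_j}\varphi(\gamma,[(u\gamma_j)^\flat])\rangle,\\
\Psi_J&:=\langle\Av_r\varphi(\gamma,[u\gamma_J])\rangle,&
\Psi_J^R&:=\langle\Av_r\varphi_R(\gamma,[u\gamma_J])\rangle.
\end{align*}
As $W_r$ is right $K$-invariant, $\langle\psi\rangle=\Psi_0^R$. Hence for every $J\le n$,
\begin{equation}\label{tele}
\cD=\sum_{j<J}(\Phi_j-T_j)+\sum_{j<J}(T_{j+1}-\Phi_j)+(\Psi_J-T_J)+(\Psi_J^R-\Psi_J)+(\Psi_0^R-\Psi_J^R).
\end{equation}
We estimate these terms and then choose $J$.

\smallskip
\textit{Step 1: randomizing the center.} By Lemma~\ref{step} and \eqref{order}, every matrix occurring at the site $\gamma$ in $T_j$ is at least $e^{-Cr_j}[\gamma_j]$. Apply Lemma~\ref{center} with $z_\gamma=z_{\gamma,j}$ and $Z=Z_j$ for each value of the averaging variable in $T_j$, and then average. With the radii $r_j$ and $r$, respectively, we obtain
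\begin{equation}\label{s1}
\Phi_j-T_j\le Cr_j+\err_j,\qquad\Psi_J-T_J\le Cr+\err'_J.
\end{equation}
Each of these errors has squared $L^2$-norm at most
\[Cr_n^{-q}e^{-2\rho(a)}e^{2\rho(nv)}\le Cr_n^{-q}e^{-2\rho(v)n}.\]

\smallskip
\textit{Step 2: moving the center.} Define
\[F_j(z,\cdot):=e^{-2\rho(a-jv)}\sum_\gamma\Big(\varphi(\gamma,[(z^{-1}\gamma)^\flat])-\varphi(\gamma,[z^{-1}\gamma])\Big)^2,\]
where the sum is over \textit{all} $\gamma\in\Gamma$ with $|\kappa(z^{-1}\gamma)-(a-jv)|\le2$. This function on $G\times X$ is $\Gamma$-invariant, and it is bounded by $C$ because of \eqref{count}. Unfolding the sum, its mean on $Y$ equals
\[e^{-2\rho(a-jv)}\int_{|\kappa(g)-(a-jv)|\le2}\big\|\varphi(1,[g^\flat])-\varphi(1,[g])\big\|_2^2\,dm(g).\]
By (P1) and the formula for $m$, this is at most $C\Delta_j$.

Apply the inequality $y\le r_j+y^2/r_j$ to each difference in $T_{j+1}-\Phi_j$, and substitute $z=z_{\gamma,j}u^{-1}\in Z_j$. Then $z^{-1}\gamma=u\gamma_j$, so $\gamma$ occurs in the sum defining $F_j(z,\cdot)$. All terms of that sum are non-negative. Therefore
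\[T_{j+1}-\Phi_j\le Cr_j+Cr_j^{-q-1}e^{-2\rho(jv)}\int_{Z_j}F_j(z,\cdot)\,dm(z).\]
Lemma~\ref{dom} now yields
\begin{equation}\label{s2}
T_{j+1}-\Phi_j\le Cr_j+Cr_j^{-q-1}(\Delta_j+\Xi_j),\qquad\|\Xi_j\|_2^2\le Ce^{-\theta j}\Delta_j.
\end{equation}

\smallskip
\textit{Step 3: forgetting the distant past.} Repeat Step 2 with $J,r$ in place of $j,r_j$, and with the differences $\varphi_R(\gamma,[z^{-1}\gamma])-\varphi(\gamma,[z^{-1}\gamma])$. By (P1) the resulting function on $Y$ has mean at most $C\zeta_R$. The choice of $R$ gives
\begin{equation}\label{s3}
\Psi_J^R-\Psi_J\le Cr(1+\Xi'_J),\qquad\|\Xi'_J\|_2^2\le Ce^{-\theta J}.
\end{equation}

\smallskip
\textit{Step 4: returning to the original center.} Compare $D(\kappa(\gamma))$ with $D(\kappa(\gamma)-Jv)$. Their entries at a weight $\chi$ agree if $\chi(v)=\lambda(v)$. Otherwise both entries are at most $e^{-cn}$. So $\|[\gamma_J]-[\gamma_0]\|\le e^{-cn}$, and hence $\|[u\gamma_J]-[u\gamma_0]\|\le Ce^{-cn}$ for $u\in W_1$. The continuity in (P3) is uniform on matrices of norm one. For large $n_1$ we thus have, pointwise,
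\begin{equation}\label{s4}
\Psi_0^R-\Psi_J^R\le r.
\end{equation}

\smallskip
\textit{Step 5: choosing $J$.} With $J=0$, the relations \eqref{tele}, \eqref{s1}, \eqref{s3} and \eqref{s4} give $\int\cD^+d\mu\le Cr$.

Now assume that there is a spectral gap, so that $\theta>0$. Let $J$ be the least $j<n$ with $\Delta_j>r_j^{q+2}$, and let $J=n$ if there is none. This choice does not depend on $x$. Since $\sum_jr_j\le2r$, the estimates above give $\cD\le Cr$ outside the following three events.

The first event is that one of the errors in \eqref{s1} exceeds $r_n$. By Chebyshev's inequality its probability is at most $Cnr_n^{-q-2}e^{-2\rho(v)n}$. The second is that $\Xi_j>r_j^{q+2}$ for some $j<J$. Its probability is at most
\[C\sum_{j<n}r_j^{-2q-4}e^{-\theta j}\Delta_j.\]
The third is that $\Xi'_J>1$, which has probability at most $Ce^{-\theta J}$. If $J=n$, this is $Ce^{-\theta n}$. If $J<n$, it is at most $Cr_J^{-q-2}e^{-\theta J}\Delta_J$ by the definition of $J$.

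The numbers $1/r_j$ grow only polynomially in $j$. So \eqref{dev} follows for any positive $c<\min(\theta,2\rho(v))$.
\end{pf}

\section{Equipartition along balls}

We first sum Proposition~\ref{key} over the bi-$K$-invariant ball. In this section constants do not depend on $\eta$ unless indicated.

\begin{lemma}\label{lower}
For every $\eps>0$ there are $\eta>0$ and a finite $R\subseteq\Gamma$ such that
\[\sum_{\gamma\in\Gamma_t^*}\EE\,H\big(\gamma\,|\,P_\gamma([\gamma])\cap\Gamma_t^*\cap\gamma R\big)-I(\alpha_{\Gamma_t^*})\preceq\eps.\]
\end{lemma}

\begin{pf}
Fix $\eta$ and $\eps_1>0$, and write $P_\gamma:=P_\gamma([\gamma])$. Sums over $\gamma$ run over $\Gamma_t^*$. The chain rule in the order with center $1$ gives $I(\alpha_{\Gamma_t^*})=\sum I(\gamma|P_\gamma\cap\Gamma_t^*)$. Apply Lemma~\ref{mart}(iii) to an initial segment containing $\Gamma_t^*$ and average over the labels. This gives
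\begin{equation}\label{l1}
\sum_\gamma\varphi(\gamma,[\gamma])-I(\alpha_{\Gamma_t^*})\preceq C\omega(\eta).
\end{equation}

Take $\cA_t$ and $C_1$ from Lemma~\ref{geo}(ii) with $\eps_1$. Take $R$ and $\psi$ from Proposition~\ref{key} with $\eps_2:=\eps_1/C_1^2$. Apart from at most $\eps_1N_t$ elements, we can partition $\Gamma_t^*$ into sets $S_{t,a}\subseteq\{\gamma:|\kappa(\gamma)-a|\le1\}$, $a\in\cA_t$. Let $\cD_{t,a}$ be the corresponding functions of the proposition, applied with $n=n_t$. Then
\[\frac1{N_t}\sum_\gamma\big(\psi(\gamma)-\varphi(\gamma,[\gamma])\big)\le C_\eta\eps_1+C_1t^{-b}\sum_{a\in\cA_t}\cD_{t,a}^+.\]
For large $t$ the last term has mean at most $\eps_1$. If there is a spectral gap, then \eqref{dev} and Lemma~\ref{geo}(iii) give
\[\sum_tt^{-b}\sum_{a\in\cA_t}\mu(\cD_{t,a}>\eps_2)<\infty.\]
Hence $t^{-b}|\{a\in\cA_t:\cD_{t,a}>\eps_2\}|\to0$ almost surely. The functions $\cD_{t,a}$ are uniformly bounded, so the last term then has upper limit at most $\eps_1$ almost surely. We have shown
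\begin{equation}\label{l2}
\sum_\gamma\big(\psi(\gamma)-\varphi(\gamma,[\gamma])\big)\preceq C_\eta\eps_1.
\end{equation}

By (P3), $\psi(\gamma)(x)=\sum_{Q\subseteq R}w_Q([\gamma])\,L(1|Q)(\gamma^{-1}x)$ with continuous functions $w_Q$ taking values in $[0,1]$. So Lemma~\ref{erg} allows us to replace $\psi(\gamma)$ by its mean. This mean is at least $\EE H(\gamma|P_\gamma\cap\gamma R)-\omega(\eta)-\eps_2$. Thus
\begin{equation}\label{l3}
\sum_\gamma\big(\EE H(\gamma|P_\gamma\cap\gamma R)-\psi(\gamma)\big)\preceq C(\omega(\eta)+\eps_1).
\end{equation}

Finally, $\gamma\sigma\in P_\gamma$ implies $\log\|[\gamma]\tau(\sigma)\|<\eta$. For $\sigma\in R$ this gives $\ell^*(\gamma\sigma)\le\ell^*(\gamma)+C\eta$. In case (N) this holds for all $\gamma$, and in case (R) it holds for all but $o(N_t)$ of them, by Lemma~\ref{geo}(ii) and (iv). For large $t$ we also have $|\Gamma_t^*\setminus\Gamma^*_{t-C\eta}|\le C'\eta N_t$. So $P_\gamma\cap\gamma R\subseteq\Gamma_t^*$ for all labels, except at $O(\eta N_t)$ sites $\gamma$. Intersecting the pasts with $\Gamma_t^*$ therefore changes the sum of entropies by $O(\eta N_t)$.

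Adding \eqref{l1}, \eqref{l2} and \eqref{l3} proves the claim with the bound $C(\omega(\eta)+\eta)+C_\eta\eps_1$. Choose first $\eta$ and then $\eps_1$ small.
\end{pf}

Next we show that sums of local conditional entropies hardly depend on the order. The tiling in the proof is an instance of the known link between property~A and hyperfiniteness of finite subsets, compare \cite{BNSWW13}.

\begin{lemma}\label{tile}
For every finite $R\subseteq\Gamma$ and $\eps>0$ there is a finite $R'\subseteq\Gamma$ with the following property. If a finite set $F\subseteq\Gamma$ carries two linear orders, with predecessor sets $P_\gamma$ and $P'_\gamma$, then
\[\sum_{\gamma\in F}H(\gamma|P'_\gamma\cap\gamma R')\le\sum_{\gamma\in F}H(\gamma|P_\gamma\cap\gamma R)+\eps|F|\log|E|.\]
\end{lemma}

\begin{pf}
Write $\gamma=g_\gamma k_\gamma$ with $g_\gamma\in AN$ and $k_\gamma\in K$. The group $AN$ is amenable. So it contains a compact set $\Phi$ of positive left Haar measure such that $|g\Phi\triangle\Phi|\le\eps|\Phi|/(|R|+1)$ for all $g\in AN\cap KRK$. Draw a sequence of independent uniform points from $\bigcup_{\gamma\in F}g_\gamma\Phi$, and assign to $\gamma$ the first point that falls in $g_\gamma\Phi$. The fibers of this assignment partition $F$ into tiles.

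Each tile $T$ satisfies $T^{-1}T\subseteq R':=\Gamma\cap K\Phi\Phi^{-1}K$. Two sites $\gamma$ and $\gamma'\in\gamma R$ of $F$ lie in different tiles with probability at most $\eps/(|R|+1)$. So for some outcome, the set $\gamma R\cap F$ lies in the tile of $\gamma$ for all but $\eps|F|$ sites $\gamma$.

Now expand $\sum_TH(\alpha_T)$ by the chain rule. In the second order, each site is conditioned on a subset of $P'_\gamma\cap\gamma R'$, so this sum is at least the left side. In the first order, each non-exceptional site is conditioned on a superset of $P_\gamma\cap\gamma R$, so the sum is at most the right side.
\end{pf}

\textit{Proof of Theorem~\ref{main}:} Order $\Gamma_t^*$ by listing first $\Gamma_t$ and then $\Gamma_t^*\setminus\Gamma_t$, each according to the labels $U_\gamma$. Let $P'_\gamma$ be the predecessor sets. For finite $R\subseteq\Gamma$ put
\[\Sigma_t(R):=\sum_{\gamma\in\Gamma_t}\EE H(\gamma|P'_\gamma\cap\gamma R),\qquad
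\Sigma'_t(R):=\sum_{\gamma\in\Gamma_t^*\setminus\Gamma_t}\EE H(\gamma|P'_\gamma\cap\gamma R).\]
By the chain rule, the sums of $I(\gamma|P'_\gamma)$ over these two sets are $I(\alpha_{\Gamma_t})$ and $I(\alpha_{\Gamma_t^*})-I(\alpha_{\Gamma_t})$. Apply Lemma~\ref{mart}(i) with $Q_\gamma=P'_\gamma\cap\gamma R$ and average over the labels. The law of $\gamma^{-1}Q_\gamma$ depends only on which of the points $\gamma\sigma$, $\sigma\in R\cup\{1\}$, lie in $B_t$ and in $B_t^*$. So Lemma~\ref{erg} applies to the finitely many bounded functions $I(1|Q)$, $Q\subseteq R$, and gives
\begin{equation}\label{upper}
I(\alpha_{\Gamma_t})-\Sigma_t(R)\preceq0,\qquad I(\alpha_{\Gamma_t^*})-I(\alpha_{\Gamma_t})-\Sigma'_t(R)\preceq0.
\end{equation}

For $\gamma\in\Gamma_t$ the law of $\gamma^{-1}Q_\gamma$ depends only on the pattern $\{\sigma\in R:\gamma\sigma\in B_t\}$. Each pattern has a limiting frequency in $\Gamma_t$, by Lemma~\ref{geo}(i), inclusion-exclusion and Lemma~\ref{erg}. Hence $\Sigma_t(R)/|\Gamma_t|$ has a limit $h_R$, which does not depend on $s_0$. Put $h:=\inf_Rh_R$. The first relation in \eqref{upper} gives
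\[I(\alpha_{\Gamma_t})-h|\Gamma_t|\preceq0.\]

For the converse fix $\eps>0$. Take $\eta,R$ from Lemma~\ref{lower} and then $R'$ from Lemma~\ref{tile}. For each choice of labels, apply Lemma~\ref{tile} to $\Gamma_t^*$ with the order with center $1$ and the order just defined. Together with Lemma~\ref{lower} this yields
\[\Sigma_t(R')+\Sigma'_t(R')-I(\alpha_{\Gamma_t^*})\preceq C\eps.\]
Adding the second relation in \eqref{upper} for $R'$, we obtain $\Sigma_t(R')-I(\alpha_{\Gamma_t})\preceq C\eps$. Since $h_{R'}\ge h$ and $\eps$ is arbitrary,
\[h|\Gamma_t|-I(\alpha_{\Gamma_t})\preceq0.\]

This proves the theorem along $s_0\mathbb N$. The function $t\mapsto I(\alpha_{\Gamma_t})(x)$ is non-decreasing, and $|\Gamma_{t+s_0}|/|\Gamma_t|\to e^{\delta s_0}$ along this progression. Letting $s_0\to0$ along a sequence gives both kinds of convergence for real $t\to\infty$.\hfill$\Box$

\medskip
\textit{Proof of Theorem~\ref{formula}:} For $k\in K$ put $\mathfrak b_k(\sigma):=\delta^{-1}\log\|\Pi\tau(k\sigma)\|$. Taking $g=\exp(tv)k$ in \eqref{buse} shows that $\mathfrak b_k(\sigma)$ is the value at $\sigma o$ of the Busemann function of the ray $t\mapsto k^{-1}\exp(-tv)o$. If $\xi$ is the endpoint of this ray, then $\Gamma(\xi)=\{\sigma\in\Gamma:\mathfrak b_k(\sigma)<0\}$. For uniform $k$ the point $\xi$ has law $\nu$, since $-v$ lies in the Weyl orbit of $v$.

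Let $\sigma\notin K$. As $\Pi$ has rank one, $k\mapsto\mathfrak b_k(\sigma)$ is analytic on the connected group $K$. It attains the value $\delta^{-1}\log\|\tau(\sigma)\|>0$. Hence it is almost everywhere non-zero.

Order $\Gamma_t$ by the values of $\ell$, breaking ties by the labels, and let $P''_\gamma$ be the predecessor sets. For $\sigma\in\Lambda$ we always have $\ell(\gamma\sigma)=\ell(\gamma)$. For $\gamma$ uniform in $\Gamma_t$, Lemmas~\ref{geo} and~\ref{erg} show that the differences $\ell(\gamma\sigma)-\ell(\gamma)$, $\sigma\in R$, converge jointly in law to the numbers $\mathfrak b_k(\sigma)$. Therefore $|\Gamma_t|^{-1}\sum_{\gamma\in\Gamma_t}\EE H(\gamma|P''_\gamma\cap\gamma R)$ converges to
\[h''_R:=\int\EE H\big(1\,|\,(\Gamma(\xi)\cup\Lambda_U)\cap R\big)\,d\nu(\xi),\qquad\Lambda_U:=\{\sigma\in\Lambda:U_\sigma<U_1\}.\]
Lemma~\ref{tile}, applied on $\Gamma_t$ in both directions, gives $\inf_Rh''_R=\inf_Rh_R=h$. By martingale convergence,
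\[h=\int\EE H\big(\alpha\mid\alpha_{\Gamma(\xi)\cup\Lambda_U}\big)\,d\nu(\xi).\]
The measure $\nu$ is $\Lambda$-invariant, and $\sigma\Gamma(\xi)=\Gamma(\sigma\xi)$ for $\sigma\in\Lambda$. So the integral is unchanged if the site $1$ is replaced by any $\sigma\in\Lambda$, and $\Lambda_U$ by the set of sites of $\Lambda$ with label below $U_\sigma$. Summing over $\sigma\in\Lambda$ and using the chain rule gives the formula.\hfill$\Box$

\end{document}
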